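\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=black,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\lesi}{\lesssim}
\newcommand{\N}{\mathfrak N}
\newcommand{\RN}{{\mathbb R^N}}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\f}{\frac}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\bw}{\overline w}

\begin{document}

\title[Necessary and sufficient conditions for Dunkl multipliers]{Necessary and sufficient conditions for multipliers in Dunkl settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be the Dunkl transform on $\RN$, with measure $dw$ and homogeneous dimension $\N$, and let $T_mf=\F^{-1}(m\F f)$. If $T_m$ is bounded on $L^p(dw)$, then the kernels of the normalized dyadic pieces of $m$ are bounded in $L^p(dw)$. We prove that this necessary condition is also sufficient in three situations, and in each we find the range of $p$. The first is that of arbitrary multipliers supported away from the walls of an irreducible root system. The second is that of all multipliers for a dihedral group of order at least eight; for smaller groups the statement fails for every $p>1$. These two results have no counterpart for the Fourier transform. The third is that of radial multipliers, where the range is $1<p<2\N/(\N+1)$ whenever the roots of positive multiplicity span $\RN$. For $N\ge3$ this full range uses the recent local smoothing theorem for the Euclidean wave equation.
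\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dunkl theory deforms Euclidean Fourier analysis by means of a finite reflection group and a multiplicity function. It originates in \cite{D,dJ}, and \cite{DX,R2} are general references. One of its basic problems is to decide which multipliers act boundedly on $L^p$. We begin by describing the setting.

Let $N\ge2$ and let $R\subset\RN$ be a reduced root system, with $|\nu|^2=2$ for $\nu\in R$. Let $R_+$ be a positive subsystem, $G$ the group generated by the reflections $\sigma_\nu$, and $k:R\to[0,\infty)$ a $G$-invariant function. We write $\nu(x)=\langle\nu,x\rangle$ and call the hyperplanes $\nu^\perp$ walls. Put
\[
w(x)=\prod_{\nu\in R_+}|\nu(x)|^{2k(\nu)},\qquad dw=w\,dx,\qquad \gamma=\sum_{\nu\in R_+}k(\nu),\qquad \N=N+2\gamma .
\]
The Dunkl operators are
\[
\D_ef(x)=\partial_ef(x)+\sum_{\nu\in R_+}k(\nu)\nu(e)\f{f(x)-f(\sigma_\nu x)}{\nu(x)},\qquad e\in\RN,
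\]
and $L=-\sum_j\D_{e_j}^2$ is the Dunkl Laplacian. With $E$ the Dunkl kernel, the Dunkl transform
\[
\F f(\xi)=c_k^{-1}\int_{\RN}E(-ix,\xi)f(x)\,dw(x)
\]
is unitary on $L^2(dw)$. For a bounded function $m$ we set $T_mf=\F^{-1}(m\F f)$. The radial multipliers $m(\xi)=F(|\xi|)$ give the operators $F(\sqrt L)$.

Fix $\psi\in C_c^\infty(1/2,2)$ with $\sum_{j\in\mathbb Z}\psi(2^{-j}\lambda)=1$ for $\lambda>0$, and regard $\psi$ also as a radial function on $\RN$. The following form of H\"ormander's theorem is known.

\begin{thm}[\cite{DH,Bui,CLWW}]\label{thm-known}
If $\sup_{t>0}\|\psi\, m(t\cdot)\|_{W^2_\alpha(\RN)}<\infty$ for some $\alpha>\N/2$, then $T_m$ is bounded on $L^p(dw)$ for $1<p<\infty$.
\end{thm}

Dziuba\'nski and Hejna \cite{DH} proved this for $\alpha>\N$, and for $\alpha>\N/2$ when $m$ is radial. Bui \cite{Bui} reached $\alpha>\N/2$ for general $m$ with $W^\infty_\alpha$ in place of $W^2_\alpha$, and treated Besov and Triebel--Lizorkin spaces. The form stated above is due to Chang, Li, Wen and Wu \cite{CLWW}. See also \cite{DH2} for Hardy spaces and \cite{DY} for Bochner--Riesz means.

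These smoothness conditions are not necessary. Our aim is to obtain a condition which is both necessary and sufficient. Testing $T_m$ on the dilates of the single function $\F^{-1}\psi$ gives
\begin{equation}\label{eq-nec}
\K_p(m):=\sup_{t>0}\big\|\F^{-1}[\psi\,m(t\cdot)]\big\|_{L^p(dw)}\lesi\|T_m\|_{L^p(dw)\to L^p(dw)} .
\end{equation}
We ask when the converse inequality
\begin{equation}\label{eq-main}
\|T_m\|_{L^p(dw)\to L^p(dw)}\le C\,\K_p(m)
\end{equation}
holds with $C$ independent of $m$. The operator norms on $L^p(dw)$ and $L^{p'}(dw)$ agree and dominate $\|m\|_\infty$, so we only consider $1<p\le2$.

For the Fourier transform, \eqref{eq-main} is false for every $p>1$ unless the class of multipliers is restricted. Garrig\'os and Seeger \cite{GS} proved it for the one-variable Hankel transform of dimension $d$ when $1<p<2d/(d+1)$. Heo, Nazarov and Seeger \cite{HNS} proved it for radial Fourier multipliers when $N\ge4$ and $1<p<(2N-2)/(N+1)$; see also \cite{Cl}. Our first result shows that in the Dunkl setting \eqref{eq-main} holds in every dimension for multipliers with no symmetry at all.

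\begin{thm}\label{thm-cone}
Let $R$ be irreducible and span $\RN$, and let $k>0$. Let $\Gamma$ be a closed cone with nonempty interior which meets the walls only at the origin, and let $1<p\le2$. Then \eqref{eq-main} holds for all bounded $m$ supported in $\Gamma$ if and only if $p<\N/(N+\gamma)$.
\end{thm}

In the plane we can remove the support condition. A new obstruction then appears at the walls. Define
\[
q(R,k)=2+\max_{\nu,J}\ \f{2-|J|+2k(\nu)}{\gamma-k(\nu)-\sum_{\nu'\in J}k(\nu')},
\]
where $\nu\in R_+$ and $J\subset R_+\setminus\{\nu\}$ has at most two elements. We put $q(R,k)=\infty$ if a denominator vanishes. For $k>0$ this happens exactly when $|R_+|\le3$.

\begin{thm}\label{thm-plane}
Let $N=2$, let $R$ span $\R^2$, let $k>0$ and $1<p\le2$.
\begin{enumerate}[\rm (a)]
\item If $p'>q(R,k)$, then \eqref{eq-main} holds for every bounded function $m$ on $\R^2$.
\item If $p'<q(R,k)$, then \eqref{eq-main} fails.
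\end{enumerate}
\end{thm}

Thus, for dihedral groups of order at least eight, all $L^p$ multipliers are determined for $p$ in an explicit interval. If $k$ is constant and $n=|R_+|\ge4$, then
\[
q(R,k)=\max\Big\{\f{2+2nk}{(n-1)k},\ \f{2(n-2)}{n-3}\Big\}.
\]
For example, the interval for $B_2$ with $k=1$ is $1<p<4/3$. In this range the functions in $L^p(dw)$ whose Dunkl transforms are supported in a fixed annulus form a convolution algebra, which recalls the Kunze--Stein phenomenon \cite{KS}.

Our third result concerns the operators $F(\sqrt L)$. It uses Sogge's local smoothing estimate for the Euclidean wave equation. Let $2<\Lambda\le2N$ and $1/q=1/2-1/\Lambda$. In rescaled form, the estimate says that for $\varphi\in C_c^\infty(0,\infty)$, $\epsilon>0$ and $\tau\ge1$,
\begin{equation}\label{eq-LS}
\big\|e^{it\sqrt{-\Delta}}\varphi(\sqrt{-\Delta})f\big\|_{L^q(\RN\times[-\tau,\tau])}\le C_{\epsilon,\varphi}\,\tau^{\f{N-1}\Lambda+\epsilon}\|f\|_{L^q(dx)} .
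\end{equation}
It holds for $\Lambda=N+1$ by Bourgain and Demeter \cite{BD}, and for $N=2$, $\Lambda=4$ by Guth, Wang and Zhang \cite{GWZ}. The case $\Lambda=2N$ in all dimensions is proved in the recent preprint \cite{OAI}; see \cite{W} for an exposition.

\begin{thm}\label{thm-radial}
Assume that the roots of positive multiplicity span $\RN$.
\begin{enumerate}[\rm (a)]
\item If \eqref{eq-LS} holds for $\Lambda$ and $\f1{\Lambda+4\gamma}<\f1p-\f12<\f12$, then \eqref{eq-main} holds for all bounded radial $m$. For $\Lambda=2N$ this is the range $1<p<\f{2\N}{\N+1}$.
\item If $\f{2\N}{\N+1}\le p\le2$, then \eqref{eq-main} fails for radial $m$.
\end{enumerate}
\end{thm}

Without \cite{OAI}, part (a) gives the optimal range when $N=2$, and the range $1/p-1/2>1/(N+1+4\gamma)$ in every dimension. Theorems \ref{thm-cone} and \ref{thm-plane} do not use \eqref{eq-LS}.

Let $\dot B^{s,L}_{p,q}(dw)$ be the Besov space with quasi-norm $\|(2^{js}\|\psi(2^{-j}\sqrt L)f\|_{L^p(dw)})_j\|_{\ell^q}$. For $|s|<1$ and $1<p<\infty$ it is the Besov space of $(\RN,|\cdot|,dw)$, by \cite[Theorem 1.1]{Bui}.

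\begin{cor}\label{cor}
Let $m$ and $p$ be as in one of the positive statements above, and let $s\in\R$, $0<q<\infty$. Then $T_m$ is bounded on $L^p(dw)$ if and only if it is bounded on $\dot B^{s,L}_{p,q}(dw)$, and if and only if $\K_p(m)<\infty$. These conditions hold when
\[
\sup_{t>0}\|\psi\,m(t\cdot)\|_{B^{\N(1/p-1/2)}_{2,p}(\RN)}<\infty .
\]
\end{cor}

We do not settle the endpoint $p'=q(R,k)$, nor the case of non-radial multipliers whose supports meet the walls when $N\ge3$.

\medskip

Our proofs rest on a comparison, near a given frequency, between $\F$ and the Dunkl transform of the subsystem fixing that frequency. It is an analytic counterpart of the localization of Cherednik algebras by Bezrukavnikov and Etingof \cite{BE}, and is proved by an integration by parts similar to that in \cite{CLWW}. Related pointwise bounds for $E$ are in \cite{La,CLWW}. The comparison turns $L^p(dw)$ into a weighted space for the smaller system. The growth of the weight gives a power gain away from the origin, and this gain is absent when $k=0$. We sum over frequency scales by an argument in the spirit of \cite{Se,PRS,GS}. For radial multipliers, the loss $\tau^\epsilon$ in \eqref{eq-LS} must also be removed near the origin. There we use the far field of the solution, an idea which comes from the link between multipliers and restriction in \cite{F,T}.

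Section 2 contains the comparison lemma and the reduction to one frequency scale. Theorems \ref{thm-cone} and \ref{thm-plane} are proved in Section 3. Theorem \ref{thm-radial} and Corollary \ref{cor} are proved in Section 4.

We write $A\lesi B$ if $A\le CB$ with $C$ independent of the main parameters, and $A\simeq B$ if also $B\lesi A$. We use $\jp a=1+|a|$, $\|\cdot\|_p=\|\cdot\|_{L^p(dw)}$ and
\[
\theta=\f1p-\f12,\qquad\text{so that}\quad 2\theta p'=p'-2 .
\]
The letter $M$ denotes an exponent which may be taken arbitrarily large. A dyadic number is one of $1,2,4,\dots$. We let $\chi_1$ be the indicator of $\{|x|\le1\}$, and $\chi_X$ that of $\{X/2<|x|\le X\}$ for dyadic $X\ge2$.

\section{Preliminaries}

\subsection{Basic facts}
The results of this subsection and the next also hold for $N=1$. Put
\[
d(x,y)=\min_{g\in G}|x-gy|,\qquad \bw(x)=\prod_{\nu\in R_+}\jp{\nu(x)}^{2k(\nu)}\simeq w(B(x,1)).
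\]
Note that $w\le\bw$. We call $v>0$ \emph{moderate} if $v(x)\lesi\jp{d(x,y)}^Cv(y)$ for some $C$; the function $\bw$ is an example. Since $\jp{d(x,y)}^{-M}\le\sum_g\jp{x-gy}^{-M}$, this kernel defines an operator which is bounded for the norm $\|vf\|_{L^p(dx)}$ when $v$ is moderate and $M$ is large.

We define $K*f=\F^{-1}(\F K\,\F f)$ and use the following facts.
\begin{enumerate}[(F1)]
\item The operators $\D_e$ are skew-symmetric for $dw$. We have $\D_eE(ix,\cdot)=i\langle x,e\rangle E(ix,\cdot)$, $E(igx,g\xi)=E(ix,\xi)$ for $g\in G$, and $|\partial_\xi^\beta E(ix,\xi)|\le|x|^{|\beta|}$. See \cite{R2}.
\item $\int e^{-|\xi|^2}|E(ix,\xi)|^2dw(\xi)\lesi\bw(x)^{-1}$. This is the on-diagonal heat kernel bound of \cite{ADH}.
\item If $K,f\in L^2(dw)$ and $K$ is supported in $B(0,r)$, then $K*f(x)=0$ when $d(x,\operatorname{supp}f)>r$. This is the support theorem of \cite{DH}.
\end{enumerate}

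\subsection{Comparison with a subsystem}
Let $R_0\subset R$ be invariant under its own reflections; we allow $R_0=\emptyset$ and $R_0=R$. The subscript $0$ marks the objects attached to $(R_0,k)$ on the same space $\RN$, while $d$ always refers to $G$. Let
\[
\Omega=\{\xi:\nu(\xi)\ne0\text{ for all }\nu\in R\setminus R_0\},\qquad \omega=(\bw/\bw_0)^\theta .
\]
The set $\Omega$ is $G_0$-invariant, and $w/w_0$ is smooth and positive on it.

\begin{lem}\label{lem-I}
For $\phi\in C_c^\infty(\Omega)$, let $I_\phi(x,y)=\int E(ix,\xi)E_0(-iy,\xi)\phi(\xi)\,dw_0(\xi)$. Then
\[
|I_\phi(x,y)|\le C_{\phi,M}\,\bw(x)^{-1/2}\,\bw_0(y)^{-1/2}\jp{d(x,y)}^{-M}.
\]
\end{lem}

\begin{proof}
For $M=0$ this follows from (F2) and the Cauchy--Schwarz inequality, since $w\simeq w_0$ on the support of $\phi$. Put
\[
\phi_\nu=k(\nu)\nu(e)\f{\phi}{\nu}\quad(\nu\notin R_0),\qquad
\phi_\nu=k(\nu)\nu(e)\f{\phi-\phi\circ\sigma_\nu}{\nu}\quad(\nu\in R_0).
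\]
All these functions lie in $C_c^\infty(\Omega)$. If $\D^0_e$ is the Dunkl operator of $R_0$, then for smooth $u$,
\begin{align*}
\phi\,\D_eu&=\phi\,\D_e^0u+\sum_{\nu\in R_+\setminus R_0}\phi_\nu\,(u-u\circ\sigma_\nu),\\
\D_e^0(\phi u)&=\phi\,\D^0_eu+(\partial_e\phi)u+\sum_{\nu\in R_+\cap R_0}\phi_\nu\,u\circ\sigma_\nu .
\end{align*}
Apply the first identity to $E(ix,\cdot)$, integrate by parts, and apply the second to $E_0(-iy,\cdot)$. By (F1) we get
\begin{align*}
i\langle x-y,e\rangle I_\phi(x,y)={}&\sum_{\nu\in R_+\setminus R_0}\big[I_{\phi_\nu}(x,y)-I_{\phi_\nu}(\sigma_\nu x,y)\big]\\
&-I_{\partial_e\phi}(x,y)-\sum_{\nu\in R_+\cap R_0}I_{\phi_\nu}(x,\sigma_\nu y).
\end{align*}
The asserted bound is invariant under $G$ in $x$ and under $G_0$ in $y$, and $d(x,y)\le|x-y|$. Letting $e$ run over a basis, we pass from $M$ to $M+1$.
\end{proof}

\begin{lem}\label{lem-transfer}
Let $1\le p\le2$, let $v$ be moderate and let $\phi\in C_c^\infty(\Omega)$. For $a$ in $L^1+L^2$ of the measure on the right,
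\begin{align}
\|v\,\F^{-1}(\phi a)\|_p\le\|v\,\bw^{1/p}\F^{-1}(\phi a)\|_{L^p(dx)}&\lesi\|v\omega\,\F_0^{-1}a\|_{L^p(dw_0)},\label{eq-t1}\\
\|v\omega\,\F_0^{-1}(\phi a)\|_{L^p(dw_0)}&\lesi\|v\,\F^{-1}a\|_p .\label{eq-t2}
\end{align}
\end{lem}

\begin{proof}
Let $u=\F_0^{-1}a$. Then $\F^{-1}(\phi a)(x)$ is a constant times $\int I_{\phi w/w_0}(x,y)u(y)\,dw_0(y)$. By Lemma \ref{lem-I},
\[
\bw(x)^{1/2}|\F^{-1}(\phi a)(x)|\lesi\int\jp{d(x,y)}^{-M}\,\bw_0(y)^{-1/2}w_0(y)|u(y)|\,dy .
\]
Multiply by the moderate function $v\bw^\theta$ and take $L^p(dx)$ norms. Since $\bw^\theta\bw_0^{-1/2}w_0\le\omega w_0^{1/p}$, we obtain \eqref{eq-t1}. Exchanging the two systems in the pointwise bound gives
\[
\|v\bw^\theta\bw_0^{1/2}\F_0^{-1}(\phi a)\|_{L^p(dx)}\lesi\|v\bw^{\theta-1/2}w\,\F^{-1}a\|_{L^p(dx)} .
\]
This implies \eqref{eq-t2}, because $\omega w_0^{1/p}\le\bw^\theta\bw_0^{1/2}$ and $\bw^{\theta-1/2}w\le w^{1/p}$.
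\end{proof}

\subsection{Some kernel estimates}
Kernels of multiplier operators are taken with respect to $dw$. Lemma \ref{lem-I} with $R_0=R$ shows that for $\phi\in C_c^\infty(\RN)$,
\begin{equation}\label{eq-smooth}
|T_\phi(x,y)|\lesi(\bw(x)\bw(y))^{-1/2}\jp{d(x,y)}^{-M}.
\end{equation}
In particular $T_\phi$ is bounded on every $L^p(dw)$. Hence $\K_p(m)\lesi\|\F^{-1}m\|_p$ for $m$ supported in a fixed annulus.

Fix a real $\Psi\in C_c^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$, and put $P_j=\Psi(2^{-j}\sqrt L)$, $P=P_0$. The gradient $\nabla_yP(x,y)$ also satisfies \eqref{eq-smooth}; see \cite[Lemma 2.5]{Bui}. Interpolating between $p=1$ and $p=2$ gives
\begin{equation}\label{eq-orth}
\Big\|\sum_jP_jf_j\Big\|_p\lesi\Big(\sum_j\|f_j\|_p^p\Big)^{1/p},\qquad1\le p\le2 .
\end{equation}

Given $\phi\in C_c^\infty(\RN)$, define
\[
S_Kf=\F^{-1}(\phi^2\,\F K\,\F f)=S_fK,\qquad K,f\in L^2(dw).
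\]

\begin{lem}\label{lem-kernel}
For $K\in L^1(dw)\cap L^2(dw)$,
\[
|S_K(x,y)|\lesi(\bw(x)\bw(y))^{-1/2}\int|K(z)|\,\jp{(d(x,y)-|z|)_+}^{-M}dw(z).
\]
\end{lem}

\begin{proof}
Decompose $K$ into shells of width one. It suffices to prove the bound with the integral replaced by $\|K\|_1\jp s^{-M}$, when $K$ is supported in $B(0,r)$ and $s=(d(x,y)-r)_+$. We have
\[
S_K(x,y)=\int T_\phi(x,z)\,[K*T_\phi(\cdot,y)](z)\,dw(z),
\]
and convolution with $K$ has norm $\lesi\|K\|_1$ on $L^2(dw)$. Split $T_\phi(x,\cdot)$ and $T_\phi(\cdot,y)$ at $d$-distance $s/3$ from $x$ and $y$. By (F3), the two inner parts together contribute nothing. By \eqref{eq-smooth}, the two functions have $L^2(dw)$ norms $\lesi\bw(x)^{-1/2}$ and $\lesi\bw(y)^{-1/2}$, and their outer parts gain the factor $\jp s^{-M}$.
\end{proof}

\subsection{Reduction to one frequency scale}

\begin{prop}\label{prop-sum}
Let $1<p<2$ and let $\mathcal C$ be $L^2(dw)$ or its subspace of radial functions. Suppose that for some $\eta\in(0,1)$ and all $K\in\mathcal C$, $f\in L^2(dw)$,
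\begin{align}
\|S_Kf\|_p&\lesi\|K\|_p\|\jp\cdot^{-\eta}f\|_p+\|\jp\cdot^{-\eta}K\|_p\|f\|_p,\label{eq-A}\\
\|\phi^2\F K\|_\infty&\lesi\|\jp\cdot^{-\eta}K\|_p .\label{eq-B}
\end{align}
Then \eqref{eq-main} holds for every bounded $m$ such that, for all $j$, the function $K^j=\F^{-1}[\psi\,m(2^j\cdot)]$ lies in $\mathcal C$ and $\phi=1$ on the support of $\F K^j$.
\end{prop}

\begin{proof}
Assume $\K_p(m)=1$. With $\tau$ and $X$ dyadic, write $S_{K^j}=B^j+\sum_\tau A^j_\tau$, where
\[
B^jf=\sum_X\sum_{\tau\ge X}S_{\chi_\tau K^j}(\chi_Xf),\qquad A^j_\tau f=S_{\chi_\tau K^j}(1_{\{|y|>\tau\}}f).
\]
Let $[A]_j$ be the conjugate of an operator $A$ by the dilation $f\mapsto f(2^j\cdot)$, so that $[P]_j=P_j$. Then $T_m=\sum_jP_j[S_{K^j}]_jP_j$, and it suffices to bound the finite partial sums uniformly.

\textbf{Step 1: the operators $B^j$.} Applying \eqref{eq-A} for each $X$ gives
\[
\|B^jf\|_p\lesi\sum_XX^{-\eta}\|\chi_Xf\|_p\lesi\|\jp\cdot^{-\eta/2}f\|_p .
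\]
Let $\mathcal Mf$ be the sum over $g\in G$ of the Hardy--Littlewood maximal functions of $f\circ g$ for the doubling measure $dw$. By \eqref{eq-smooth}, $|P_jf(x)|\lesi\mathcal Mf(y)$ whenever $|x-y|\le2^{2-j}$. Hence the integral of $|P_jf|^p$ over $\{|y|\le2^{-j}\}$ is controlled by that of $(\mathcal Mf)^p$ over $\{1<2^j|y|\le2\}$. By \eqref{eq-orth},
\begin{align*}
\Big\|\sum_jP_j[B^j]_jP_jf\Big\|_p^p&\lesi\sum_j\|\jp{2^j\cdot}^{-\eta/2}P_jf\|_p^p\\
&\lesi\int(\mathcal Mf(y))^p\sum_{j:\,2^j|y|>1}(2^j|y|)^{-\eta p/2}\,dw(y)\lesi\|f\|_p^p .
\end{align*}

\textbf{Step 2: the operators $A^j_\tau$.} Fix $\tau$ and put $\mathcal T=\sum_jP_j[A_\tau^j]_jP_j$. By \eqref{eq-A} and \eqref{eq-B}, $A^j_\tau$ has norm $\lesi\tau^{-\eta}$ on $L^p(dw)$ and on $L^2(dw)$. In particular $\|\mathcal T\|_{2\to2}\lesi\tau^{-\eta}$. Since $\|\chi_\tau K^j\|_1\lesi\tau^\N$, Lemma \ref{lem-kernel} and \eqref{eq-smooth} give
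\begin{equation}\label{eq-schur}
\sup_y\int|A(x,y)|\,\jp{d(x,y)/\tau}^Mdw(x)\le C_M\tau^{2\N}
\end{equation}
for $A=A_\tau^j$ and for $A=PA_\tau^jP$. By interpolation there is $r\in(1,p)$, independent of $\tau$, with $\|A^j_\tau\|_{r\to r}\lesi\tau^{-\eta/2}$. We claim that $\mathcal T$ is of weak type $(r,r)$ with norm $\lesi\beta:=\tau^{-\eta/2}\log(2\tau)$. The Marcinkiewicz theorem then gives $\|\mathcal T\|_{p\to p}\lesi\beta$, which is summable in $\tau$.

Given $\lambda>0$, take the Calder\'on--Zygmund decomposition $f=g+\sum_Qb_Q$ in $L^r(dw)$ at height $\lambda/\beta$. The $Q$ are disjoint dyadic cubes of side $\ell(Q)$, each $b_Q$ is supported in $Q$ and has integral zero, and
\[
\|g\|_2^2\lesi(\lambda/\beta)^{2-r}\|f\|_r^r,\qquad\|b_Q\|_r^r\lesi(\lambda/\beta)^rw(Q),\qquad\sum_Qw(Q)\lesi(\beta/\lambda)^r\|f\|_r^r .
\]
The $L^2$ bound takes care of $g$. Let $b^{j,s}$ be the sum of the $b_Q$ with $2^j\ell(Q)=2^s$. Cancellation and the bound for $\nabla_yP$ give $\|P_jb^{j,s}\|_r\lesi\min(1,2^s)\|b^{j,s}\|_r$. By \eqref{eq-orth},
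\[
\sum_{s:\,2^s\le\tau^2}\Big\|\sum_jP_j[A^j_\tau]_jP_jb^{j,s}\Big\|_r\lesi\tau^{-\eta/2}\sum_{s:\,2^s\le\tau^2}\min(1,2^s)\|f\|_r\lesi\beta\|f\|_r .
\]
The set $\bigcup_Q\{x:d(x,Q)\le\ell(Q)\}$ has measure $\lesi\sum_Qw(Q)$. By \eqref{eq-schur}, the terms with $2^s>\tau^2$ have, off this set, total $L^1(dw)$ norm
\[
\lesi\sum_Q\sum_{s:\,2^s>\tau^2}\tau^{2\N}(\tau2^{-s})^M\|b_Q\|_1\lesi\beta\sum_Q\|b_Q\|_1\lesi\lambda\sum_Qw(Q).
\]
Chebyshev's inequality now proves the claim.
\end{proof}

\section{Non-radial multipliers}

\subsection{Reduction to a weighted convolution inequality}
In this section $R_0$ is empty or equals $\{\pm\nu\}$. We write $\|\cdot\|$ for the norm of $L^p(dw_0)$. Consider the estimates
\begin{equation}\label{eq-model}
\begin{gathered}
\|\omega(f*_0g)\|\lesi\|\omega f\|\,\|\omega\jp\cdot^{-\eta}g\|+\|\omega\jp\cdot^{-\eta}f\|\,\|\omega g\|,\\
\jp\cdot^\eta\omega^{-1}\in L^{p'}(dw_0).
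\end{gathered}
\end{equation}

\begin{lem}\label{lem-suff}
If \eqref{eq-model} holds, then \eqref{eq-A} and \eqref{eq-B} hold for all $K\in L^2(dw)$, with $\phi^2$ replaced by any $\varphi\in C_c^\infty(\Omega)$.
\end{lem}

\begin{proof}
Choose $\tilde\varphi\in C_c^\infty(\Omega)$ equal to $1$ on the support of $\varphi$. Put $K_0=\F_0^{-1}(\tilde\varphi\F K)$ and $f_0=\F_0^{-1}(\tilde\varphi\F f)$. Then $\varphi\,\F K\,\F f=\varphi\,\F_0(K_0*_0f_0)$. Apply \eqref{eq-t1}, then \eqref{eq-model}, then \eqref{eq-t2} with $v=1$ and $v=\jp\cdot^{-\eta}$. This gives \eqref{eq-A}. For \eqref{eq-B}, use $\|\varphi\F K\|_\infty\lesi\|K_0\|_{L^1(dw_0)}$, H\"older's inequality and \eqref{eq-t2}.
\end{proof}

We call $G_0$-invariant functions even. On even functions, $*_0$ is given by a positive kernel; see \eqref{eq-bessel} below when $R_0\neq\emptyset$.

\begin{lem}\label{lem-necessary}
Let $0\ne\xi_0\in\Omega$ be orthogonal to $R_0$. Suppose that \eqref{eq-main} holds for all $m$ supported in some neighbourhood of $\xi_0$. Then there is a nonzero radial Schwartz function $\Phi\ge0$ such that
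\begin{equation}\label{eq-necessary}
\int f\,dw_0\lesi\|\omega f\|,\qquad\|\omega(\Phi*_0\Phi*_0f*_0g)\|\lesi\|\omega f\|\,\|\omega g\|
\end{equation}
for all even, bounded, compactly supported $f,g\ge0$.
\end{lem}

\begin{proof}
Let $\Phi=(\F_0^{-1}\varphi)^2$, where $\varphi$ is a real radial bump with small support. By (F3), $\F_0\Phi$ has small support. Put $a_f(\xi)=\F_0(\Phi*_0f)(\xi-\xi_0)$. Since $\xi_0\perp R_0$, we have $\F_0^{-1}a_f=e^{i\langle\xi_0,\cdot\rangle}\Phi*_0f$. Convolution with $\Phi$ is bounded for the norm $\|\omega\,\cdot\|$, because $\omega$ is moderate for $G_0$. So \eqref{eq-t1} gives
\[
\K_p(a_f)\lesi\|\F^{-1}a_f\|_p\lesi\|\omega f\| .
\]
The first inequality in \eqref{eq-necessary} follows from $|a_f(\xi_0)|\le\|T_{a_f}\|_{p\to p}$. The second follows by applying $T_{a_f}$ to $\F^{-1}a_g$ and using \eqref{eq-t2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-cone}}
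Take $R_0=\emptyset$. Then $*_0$ is a multiple of ordinary convolution and $\omega=\bw^\theta$. The condition $p<\N/(N+\gamma)$ is equivalent to $p'>2+N/\gamma$.

If \eqref{eq-main} holds, then Lemma \ref{lem-necessary} gives $\omega^{-1}\in L^{p'}(dx)$. Since $\omega\lesi\jp x^{2\gamma\theta}$, this forces $\gamma(p'-2)>N$.

Conversely, fix $q$ with $2+N/\gamma<q<p'$ and put
\[
\Theta(x,y)=\prod_{\nu\in R_+}\min\big(\jp{\nu(x)},\jp{\nu(y)}\big)^{-k(\nu)} .
\]
Then $\omega(x+y)\lesi\Theta(x,y)^{2\theta}\omega(x)\omega(y)$.

For $x\ne0$, the span of $\{\nu\in R:\nu(x)\ne0\}$ is nonzero and $G$-invariant, so it is $\RN$. Hence for any $x,y\ne0$ some root is orthogonal to neither. By compactness, $\Theta(x,y)\lesi\min(\jp x,\jp y)^{-\kappa}$ with $\kappa=\min k$. With $\eta=\kappa(p'-q)/p'$ we obtain
\begin{equation}\label{eq-theta}
\Theta(x,y)^{2\theta}\lesi\Theta(x,y)^{(q-2)/p'}\big(\jp x^{-\eta}+\jp y^{-\eta}\big).
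\end{equation}
Put $c_\nu=Nk(\nu)/\gamma$. By irreducibility, $\sum_{\nu\in R_+}c_\nu\,\nu\otimes\nu/2$ is the identity. The geometric Brascamp--Lieb inequality \cite{Ba} therefore gives
\[
\int\prod_{\nu\in R_+}f_\nu(\nu(x))^{c_\nu}\,dx\lesi\prod_{\nu\in R_+}\|f_\nu\|_{L^1(\R)}^{c_\nu},\qquad f_\nu\ge0 .
\]
Take $f_\nu(s)=\min(\jp s,\jp{\nu(z)-s})^{-(q-2)\gamma/N}$. As $(q-2)\gamma/N>1$, we get
\[
\sup_z\int\Theta(x,z-x)^{q-2}dx<\infty .
\]
The first part of \eqref{eq-model} follows from this, \eqref{eq-theta} and H\"older's inequality in the convolution integral. The second part follows from \eqref{eq-theta} with $y=-x$, since $\Theta(x,-x)^{2\theta}=\omega(x)^{-1}$.

Finally, choose $\phi\in C_c^\infty(\Omega)$ equal to $1$ on $\Gamma\cap\{1/2\le|\xi|\le2\}$. Lemma \ref{lem-suff} and Proposition \ref{prop-sum} give \eqref{eq-main}. \qed

\subsection{Proof of Theorem \ref{thm-plane}}
Fix $\nu\in R_+$, and put $R_0=\{\pm\nu\}$, $k_0=k(\nu)$ and $\sigma=1/p'$. Use orthonormal coordinates $(t,s)$ with $\nu^\perp=\{s=0\}$. The other walls are lines $t=\lambda_is$ with distinct $\lambda_i$. Let $k_i$ be their multiplicities, and put $a_i=2k_i\theta$ and $b=\sum_ia_i$. The reflection $\sigma_\nu$ induces an involution $i\mapsto\bar\imath$ with $\lambda_{\bar\imath}=-\lambda_i$ and $a_{\bar\imath}=a_i$.

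We identify even functions with functions of $x=(t,r)$, $r=|s|$, on the half-plane with measure $d\mu=r^{2k_0}dt\,dr$. Then
\[
\omega(x)\simeq\prod_i\delta_i(x)^{a_i},\qquad\delta_i(x)=\jp{t-\lambda_ir}.
\]
If $i$ minimizes $\delta_i(x)$, then all the other $\delta_{i'}(x)$ are comparable to $\jp x$. The condition $p'>q(R,k)$ says that, for every $\nu$,
\begin{equation}\label{eq-H}
(2-|J|+2k_0)\,\sigma<b-\sum_{i\in J}a_i\qquad\text{whenever }|J|\le2 .
\end{equation}

Let $d\pi(u)=c(1-u^2)^{k_0-1}du$ be a probability measure on $[-1,1]$. For $z=(t_0,r_0)$, define
\begin{equation}\label{eq-bessel}
f\circledast g(z)=\iint f(x)g(y)\,d\pi(u)\,d\mu(x),
\end{equation}
where
\[
x=(t,r),\qquad y=(t_0-t,r'),\qquad r'=(r^2+r_0^2-2rr_0u)^{1/2}.
\]
This is ordinary convolution in $t$ and Bessel convolution in $r$. It is commutative, and $\int f\circledast g\,d\mu=\int f\,d\mu\int g\,d\mu$. By R\"osler's product formula in rank one \cite{R1}, $*_0$ is a positive multiple of $\circledast$ on even functions, and in general
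\[
|f*_0g|\lesi(|f|+|f\circ\sigma_\nu|)\circledast(|g|+|g\circ\sigma_\nu|).
\]

\begin{proof}[Proof of (a)]
The sets $\Omega$ attached to the various $\nu$ cover $\R^2\setminus\{0\}$. Take $\phi=\Psi(|\cdot|)$ and split $\phi^2$ by a partition of unity. By Lemma \ref{lem-suff} and Proposition \ref{prop-sum}, it suffices to prove \eqref{eq-model} for each $\nu$.

On the set where $\jp x\simeq X$ and $\min_{i'}\delta_{i'}(x)=\delta_i(x)\simeq A$, we have
\begin{equation}\label{eq-omegax}
\omega(x)\simeq X^b(A/X)^{a_i}.
\end{equation}
This set has measure $\lesi AX^{1+2k_0}$, and $1\le A\lesi X$. So the second part of \eqref{eq-model} follows from \eqref{eq-H} with $|J|\le1$.

For the first part, by symmetry and dyadic summation, it suffices to show that
\begin{equation}\label{eq-goal}
\|\omega(f\circledast g)\|\lesi X^{-2\eta}\|\omega f\|\,\|\omega g\|
\end{equation}
when $f,g\ge0$, $f$ is supported in $\{X\le\jp x<2X\}$ and $g$ is supported in $\{\jp y\ge X\}$. In \eqref{eq-bessel} we then have $|z-y|\lesi X$ and $\jp y\simeq X+|z|$.

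\textbf{Step 1: decomposition.} Split $f$ according to $i$ and the dyadic number $A$ as in \eqref{eq-omegax}. Split $g$ according to the index $j$ minimizing $\delta_j(y)$ and the dyadic number $B$ with $B\le\min(\delta_j(y),X)<2B$. Put $D=\max(A,B)$ and
\[
\Delta(z)=\delta_j(z)\ \text{ if }\lambda_j=0,\qquad\Delta(z)=\f{\delta_j(z)\delta_{\bar\jmath}(z)}{X+|z|}\ \text{ if }\lambda_j\ne0 .
\]
Split the range of $z$ according to the dyadic size $Z$ of $\max(D,\min(X,\Delta(z)))$. There are $O(\log^3(2X))$ pieces, and $D\lesi Z\lesi X$.

For $j'\ne j$ we have $\delta_{j'}(z)\lesi\jp y\simeq\delta_{j'}(y)$. Also $\Delta(z)\lesi\delta_j(y)+X$. Hence
\[
\f{\omega(z)}{\omega(y)}\lesi\Big(\f{\Delta(z)}{\delta_j(y)}\Big)^{a_j}\lesi\Big(\f ZB\Big)^{a_j}.
\]
Let $V$ be the supremum, over $z$ in a given piece, of the $\pi\times\mu$ measure of the pairs $(u,x)$ which contribute to \eqref{eq-bessel}. H\"older's inequality gives $f\circledast g\le V^\sigma(f^p\circledast g^p)^{1/p}$ on that piece. So the piece satisfies \eqref{eq-goal} with constant
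\begin{equation}\label{eq-piece}
X^{-b}(X/A)^{a_i}(Z/B)^{a_j}V^\sigma .
\end{equation}

\textbf{Step 2: the volume bound.} We claim that
\begin{equation}\label{eq-V}
V\lesi ABX^{2k_0}\ \text{ if }|\lambda_i|\ne|\lambda_j|,\qquad V\lesi ABX^{2k_0+1}/Z\ \text{ if }|\lambda_i|=|\lambda_j| .
\end{equation}
For fixed $(r,u)$, the variable $t$ lies in an interval of length $\lesi\min(A,B)$. Hence $V\lesi ABX^{2k_0+1}/D$. This proves \eqref{eq-V} if $D\simeq X$, and in the second case also if $Z\simeq D$. The latter always occurs when $\lambda_i=\lambda_j=0$, since then $\min(X,\delta_j(z))\lesi A+B$.

So assume that $D/X$ is small. A contributing pair $(r,u)$ then satisfies
\[
r\simeq X,\qquad r'\simeq X+|z|,\qquad|\varrho|\lesi D,\quad\text{where }\varrho=\lambda_ir+\lambda_jr'-t_0 .
\]
We must show that these pairs have $dr\,d\pi$ measure $\lesi D$ in the first case, and $\lesi DX/Z$ in the second.

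Let $|\lambda_i|\ne|\lambda_j|$. If $\lambda_j=0$, then $\partial_r\varrho=\lambda_i\ne0$ and the bound is clear. Otherwise we use the identity
\[
1-(\partial_rr')^2=r_0^2(1-u^2)/r'^2 .
\]
Where this quantity is below a small constant, $|\partial_r\varrho|\gtrsim1$, so for each $u$ the set of $r$ has length $\lesi D$. Elsewhere $r_0\simeq r'$ and $1-u^2\gtrsim1$. There $|\partial_u\varrho|=|\lambda_j|rr_0/r'\simeq X$, so for each $r$ the set of $u$ has $\pi$-measure $\lesi D/X$. We have used that these sections are semialgebraic of bounded complexity, and so consist of boundedly many intervals. The first case follows.

Let $|\lambda_i|=|\lambda_j|\ne0$, with $Z/D$ large. Put $Q=t_0^2-\lambda_j^2r_0^2$. Since $\delta_j(z)\delta_{\bar\jmath}(z)\le|Q|+O(\jp z)$, we have $|Q|\gtrsim Z(X+|z|)$. The condition $|\varrho|\lesi D$ implies
\[
|\lambda_j^2r'^2-(t_0-\lambda_ir)^2|\lesi D(X+|z|)\lesi(D/Z)|Q| .
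\]
The terms in $r^2$ cancel, and the left side equals $|c(u)r-Q|$ with $c(u)$ independent of $r$. As $r\simeq X$, for each $u$ this confines $r$ to an interval of length $\lesi XD/Z$. Thus \eqref{eq-V} holds.

\textbf{Step 3: summation.} If $|\lambda_i|\ne|\lambda_j|$, then $i\ne j$, and \eqref{eq-piece} is bounded by a multiple of
\[
X^{-b}(X/A)^{a_i}(X/B)^{a_j}(ABX^{2k_0})^\sigma .
\]
Up to a constant, the maximum is attained with $A,B\in\{1,X\}$. It is a negative power of $X$, by \eqref{eq-H} with $J\subset\{i,j\}$.

If $|\lambda_i|=|\lambda_j|$, then $a_i=a_j$, and \eqref{eq-piece} is bounded by a multiple of
\[
X^{-b+(2+2k_0)\sigma}\,Y^{a_j-\sigma},\qquad Y=XZ/(AB).
\]
When $\lambda_j\ne0$ we have $1\lesi Y\lesi X^2$, and we use \eqref{eq-H} with $J=\emptyset$ and $J=\{j,\bar\jmath\}$. When $\lambda_j=0$ we have $Z\simeq D$, so $1\lesi Y\lesi X$, and we use $J=\emptyset$ and $J=\{j\}$. In each case we obtain a negative power of $X$. Summing the pieces gives \eqref{eq-goal} for small $\eta$.
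\end{proof}

\begin{proof}[Proof of (b)]
Suppose that \eqref{eq-main} holds, and apply Lemma \ref{lem-necessary} with $\xi_0=(1,0)$. We show that \eqref{eq-H} holds with $\le$ in place of $<$, which means $p'\ge q(R,k)$.

Let $X$ be large, and let $f_i$ be the indicator of $\{X\le r\le2X,\ |t-\lambda_ir|\le1\}$. This set has measure $\simeq X^{1+2k_0}$, and $\omega\simeq X^{b-a_i}$ on it. Testing the first inequality in \eqref{eq-necessary} on the indicator of $\{|x|\le X\}$ and on $f_i$ gives the cases $|J|\le1$.

Now let $i\ne j$. Normalize $(\Phi\circledast\Phi\circledast f_i\circledast f_j)\,d\mu$ to have mass one, and dilate it by $1/X$. As $X\to\infty$, it converges weakly to the law of
\[
\big(\lambda_ir_1+\lambda_jr_2,\ (r_1^2+r_2^2-2r_1r_2u)^{1/2}\big).
\]
Here $r_1,r_2,u$ are independent, $r_1$ and $r_2$ have densities on $[1,2]$, and $u$ has law $\pi$. This law gives no mass to any line $t=\lambda_lr$. Indeed, if $\lambda_l\ne0$ this holds because $\pi$ has no atoms, and if $\lambda_l=0$ it holds because $(\lambda_i,\lambda_j)\ne(0,0)$.

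Hence a fixed proportion of the total mass, which is $\simeq X^{2+4k_0}$, lies in a set of measure $\lesi X^{2+2k_0}$ on which $\omega\simeq X^b$. H\"older's inequality and \eqref{eq-necessary} yield
\[
X^{b}X^{2+4k_0}X^{-(2+2k_0)\sigma}\lesi X^{2b-a_i-a_j}X^{(2+4k_0)(1-\sigma)} .
\]
Letting $X\to\infty$ gives $2k_0\sigma\le b-a_i-a_j$, as required.
\end{proof}

\section{Radial multipliers}

In this section the roots of positive multiplicity span $\RN$, and $\phi=\Psi(|\cdot|)$. Fix $\tilde\Psi\in C_c^\infty(0,\infty)$ equal to $1$ on the support of $\Psi$, and put $\tilde P=\tilde\Psi(\sqrt L)$. For $h\in L^1(\R)$, let $\hat h(\lambda)=\int h(t)e^{-it\lambda}dt$ and
\[
m_h(\xi)=\Psi(|\xi|)^2\,\hat h(|\xi|),\qquad W_h=T_{m_h},\qquad K_h=\F^{-1}[(\tilde\Psi\hat h)(|\cdot|)] .
\]
Thus $W_h=S_{K_h}$. Norms of $h$ are taken with respect to $dt$.

On radial functions $\F$ is the Hankel transform, with kernel a multiple of $\mathcal J(r\lambda)$, where $\mathcal J(r)=r^{1-\N/2}J_{\N/2-1}(r)$. The Bessel asymptotics and integration by parts give
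\[
\Big|\int\varphi(\lambda)\mathcal J(r\lambda)e^{it\lambda}d\lambda\Big|\lesi\jp r^{-(\N-1)/2}\jp{r-|t|}^{-M},\qquad\varphi\in C_c^\infty(0,\infty).
\]
As in \cite{GS}, this has two consequences. First,
\begin{equation}\label{eq-Kh}
|K_h(x)|\lesi\jp x^{-(\N-1)/2}\int|h(t)|\jp{|x|-|t|}^{-M}dt .
\end{equation}
Second, if $K$ is radial and $h$ is defined by $\hat h=\tilde\Psi\,\F K$, then $S_K=W_h$, and Young's inequality gives
\begin{equation}\label{eq-hK}
\|\jp t^{(\N-1)\theta-\eta}h\|_{L^p}\lesi\|\jp\cdot^{-\eta}K\|_p,\qquad\eta\ge0 .
\end{equation}
If $h$ is supported in $[-\tau,\tau]$ with $\tau\ge1$, then \eqref{eq-Kh} and Lemma \ref{lem-kernel} give
\begin{equation}\label{eq-local}
|W_h(x,y)|\lesi\tau^\N\|h\|_{L^1}(\bw(x)\bw(y))^{-1/2}\jp{(d(x,y)-\tau)_+}^{-M}.
\end{equation}

\subsection{Comparison with the Euclidean operator}
Let $U_R=w^{1/2}\F^{-1}w^{-1/2}$, a unitary operator on $L^2(dx)$. Then $U_\emptyset$ is the inverse Fourier transform. Put
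\[
\widetilde W_h=w^{1/2}W_hw^{-1/2}=U_Rm_hU_R^*,\qquad m_h(D)=U_\emptyset m_hU_\emptyset^*,\qquad\rho=\bw^{1/(2\gamma)} .
\]
We write $\|\cdot\|_{p,b}$ for the operator norm associated with the norm $\|\rho^bf\|_{L^p(dx)}$.

\begin{lem}\label{lem-euclid}
Let $1\le p\le2$ and $b=0$, or let $p=2$ and $0\le b<1/2$. If $h$ is supported in $[-\tau,\tau]$ with $\tau\ge1$, then
\[
\|\widetilde W_h\|_{p,b}\lesi(\log2\tau)^N\|m_h(D)\|_{p,b}+\|h\|_{L^p}.
\]
\end{lem}

\begin{proof}
We construct a partition of unity by induction on the rank. For the empty system, take the single function $1$. For a nonempty subsystem $R'$, let $\xi'$ be the projection of $\xi$ to $\mathfrak a=\operatorname{span}R'$. Choose finitely many real functions $\varphi_i\in C_c^\infty(\{1/2<|\xi'|<2\})$ on $\mathfrak a$ such that
\[
\sum_i\sum_{j\in\mathbb Z}\varphi_i(2^j\xi')^2=1,\qquad\xi'\ne0 .
\]
We can arrange that the support of $\varphi_i$ avoids the walls of $R'\setminus R'_i$, where $R'_i=R'\cap\xi_i^\perp$ for some nonzero $\xi_i\in\mathfrak a$. The family for $R'$ consists of the products of $\varphi_i(2^j\xi')$ with the members of the family for $R_i'$, which has smaller rank.

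For $R$ we obtain functions $\varphi_I$ with $\sum_I\varphi_I^2=1$ almost everywhere, where $I=(i_1,j_1,\dots,i_n,j_n)$ and $n\le N$. Put $|I|=\max_sj_s$. Only those $I$ whose support meets $B(0,4)$ matter. For these, all $j_s\ge-3$, so there are $O(J^N)$ of them with $|I|\le J$. The part of the support of $\varphi_I$ in $B(0,4)$ has Lebesgue measure $\lesi2^{-|I|}$.

The operator $V_I=U_R\varphi_IU_\emptyset^*$ is a product of $n$ factors of the form $U_{R'}\varphi_i(2^j\xi')U_{R_i'}^*$. Such a factor acts only in the variable $x'\in\mathfrak a$. By Lemma \ref{lem-I} in $\mathfrak a$ and dilation, its kernel with respect to $dy'$ is bounded by a multiple of
\[
2^{-j\dim\mathfrak a}\sum_{g\in G'}\jp{2^{-j}(x'-gy')}^{-M},
\]
where $G'$ is the group of $R'$. So $V_I$ and $V_I^*$ are uniformly bounded on $L^p(dx)$ for $1\le p\le\infty$.

The function $\rho$ is $G$-invariant and is a weighted geometric mean of the $\jp{\nu(x)}$. Moreover $\jp s^{-2b}$ is an $A_1$ weight on $\R$. By H\"older's inequality, the kernel above therefore maps $\rho^{-2b}$ to a function $\lesi\rho^{-2b}$. Schur's test gives uniform bounds for $V_I$ and $V_I^*$ in the norm $\|\cdot\|_{2,-b}$, and duality gives them in $\|\cdot\|_{2,b}$.

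Now $\widetilde W_h=\sum_IV_Im_h(D)V_I^*$. The terms with $|I|\le J$ have total norm $\lesi J^N\|m_h(D)\|_{p,b}$. In the other terms we may restrict $m_h$ to the support of $\varphi_I$. Their sum thus maps $L^1(dx)$ to $L^\infty$ with norm
\[
\lesi\|m_h\|_\infty\sum_{|I|>J}2^{-|I|}\lesi2^{-J/2}\|h\|_{L^1}.
\]
Tile $\RN$ by cubes $Q$ of side $\tau$, and let $Q^*=\{x:d(x,Q)\le2\tau\}$. These sets have bounded overlap and Lebesgue measure $\lesi\tau^N$, and $\rho$ varies on each by a factor $\lesi\tau$. By \eqref{eq-local}, the operator $\widetilde W_h-\sum_Q1_{Q^*}\widetilde W_h1_Q$ has norm $\lesi\|h\|_{L^p}$. Also
\begin{align*}
\Big\|\sum_Q1_{Q^*}\widetilde W_h1_Q\Big\|_{p,b}&\lesi\sup_Q\|1_{Q^*}\widetilde W_h1_Q\|_{p,b}\\
&\lesi J^N\|m_h(D)\|_{p,b}+\tau^{N+1}2^{-J/2}\|h\|_{L^1}.
\end{align*}
It remains to take $J=2(N+2)\log_2(2\tau)$.
\end{proof}

\subsection{An estimate with a gain away from the origin}
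In this subsection and the next, $\Lambda$ and $p$ are as in Theorem \ref{thm-radial}(a).

\begin{prop}\label{prop-eps}
There is $\eta\in(0,1)$ such that for all $\epsilon>0$, $\tau\ge1$ and $h$ supported in $[-\tau,\tau]$,
\[
\|W_hf\|_p\le C_\epsilon\,\tau^{(\N-1)\theta+\epsilon}\|h\|_{L^p}\,\|\min(\jp\cdot,\tau)^{-\eta}f\|_p .
\]
\end{prop}

\begin{proof}
\textbf{Step 1: Euclidean estimates.} Let $1/p_1=1/2+1/\Lambda$ and $0<b<1/2$. We claim that
\begin{equation}\label{eq-three}
\begin{aligned}
\|m_h(D)\|_{1,0}&\lesi\tau^{(N-1)/2+\epsilon}\|h\|_{L^1},\\
\|m_h(D)\|_{p_1,0}&\lesi\tau^{(N-1)/\Lambda+\epsilon}\|h\|_{L^{p_1}},\\
\|m_h(D)\|_{2,b}&\lesi\tau^{1/2+\epsilon}\|h\|_{L^2}.
\end{aligned}
\end{equation}
The first bound follows from \eqref{eq-Kh} with $k=0$. The second follows from \eqref{eq-LS}, H\"older's inequality in $t$ and duality.

For the third, interpolation of weights and rotation invariance allow us to replace $\rho$ by $\jp{x_1}$. Let $s=1/2+\epsilon/2<1$. Functions in $W^2_s(\R)$ are pointwise multipliers of $W^2_b(\R)$. So it suffices to bound the $W_s^2$ norm of $m_h$ as a function of $\xi_1$, uniformly in the other variables.

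Assume $\|h\|_{L^2}=1$. Then $F=\Psi^2\hat h$ satisfies $\|F\|_{L^2}\lesi1$, $\|F'\|_{L^2}\lesi\tau$ and $\|F\|_\infty\lesi\tau^{1/2}$. Split $m_h$ smoothly into $O(\log2\tau)$ pieces on which $|\xi_1|\simeq\delta$, with $\tau^{-1/2}\le\delta\lesi1$, and one piece on which $|\xi_1|\lesi\delta=\tau^{-1/2}$. On the support of $m_h$ we have $|\partial_{\xi_1}|\xi||\simeq|\xi_1|$. Changing variables, and using $\|F\|_\infty$ for the last piece, we find that each piece has $L^2$ norm $\lesi\delta^{-1/2}$ and that its derivative has $L^2$ norm $\lesi\delta^{1/2}\tau$. Its $W_s^2$ norm is therefore $\lesi\delta^{-1/2}(\delta\tau)^s\lesi\tau^s$. This proves \eqref{eq-three}.

By Lemma \ref{lem-euclid}, the bounds \eqref{eq-three} also hold for $\widetilde W_h$.

\textbf{Step 2: an estimate near the critical exponent.} Define $p_2$ by
\[
\f1{p_2}-\f12=\theta_2=\f1{\Lambda+2\gamma/b}.
\]
Interpolate the last two bounds bilinearly in $(h,f)$, with weight $2\gamma\theta_2/b$ on the $L^2$ bound. The result is
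\[
\|\widetilde W_h\|_{p_2,2\gamma\theta_2}\lesi\tau^{(N-1+\gamma/b)\theta_2+\epsilon}\|h\|_{L^{p_2}} .
\]
Now $\rho^{2\gamma\theta_2}=\bw^{\theta_2}$ and $w^{1/p_2}\le\bw^{\theta_2}w^{1/2}\le\bw^{1/p_2}$. Moreover $W_h=W_h\tilde P$, and $\|\bw^{1/p_2}\tilde Pf\|_{L^{p_2}(dx)}\lesi\|f\|_{p_2}$ by \eqref{eq-t1} with $R_0=R$. Hence
\begin{equation}\label{eq-p2}
\|W_hf\|_{p_2}\lesi\tau^{(N-1+\gamma/b)\theta_2+\epsilon}\|h\|_{L^{p_2}}\|f\|_{p_2}.
\end{equation}

\textbf{Step 3: an estimate on $L^1$.} By \eqref{eq-smooth}, $w^{1/2}\tilde P(\cdot,y)$ has $L^1(dx)$ norm $\lesi\bw(y)^{-1/2}$. Applying $\widetilde W_h$ to this function gives
\[
\int|W_h(x,y)|\,w(x)^{1/2}dx\lesi\tau^{(N-1)/2+\epsilon}\|h\|_{L^1}\bw(y)^{-1/2}.
\]
Let $\kappa$ be the least positive value of $k$. By the spanning assumption, some root of positive multiplicity has $|\nu(y)|\gtrsim|y|$. So for $d(x,y)\le2\tau$,
\[
\f{w(x)^{1/2}}{\bw(y)^{1/2}}\lesi\prod_{\nu\in R_+}\Big(\f{\tau+|\nu(y)|}{\jp{\nu(y)}}\Big)^{k(\nu)}\lesi\tau^\gamma\min(\jp y,\tau)^{-\kappa}.
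\]
By \eqref{eq-local}, the region $d(x,y)>2\tau$ contributes $O(\tau^{-M}\|h\|_{L^1})$ to $\|W_h(\cdot,y)\|_1$. Therefore
\begin{equation}\label{eq-p1}
\|W_hf\|_1\lesi\tau^{(\N-1)/2+\epsilon}\|h\|_{L^1}\|\min(\jp\cdot,\tau)^{-\kappa}f\|_1 .
\end{equation}

Finally, interpolate \eqref{eq-p2} and \eqref{eq-p1}. Since $\theta_2<1/(\Lambda+4\gamma)<\theta$, the weight of \eqref{eq-p1} is bounded below independently of $b$. As $b\to1/2$, we have $N-1+\gamma/b\to\N-1$. Taking $b$ close to $1/2$, depending on $\epsilon$, proves the proposition.
\end{proof}

\subsection{Removing the loss near the origin}
Let $\eta$ be as in Proposition \ref{prop-eps}. Fix an integer $l\ge3$ with $l/p'\ge\N+5$.

\begin{prop}\label{prop-near}
Let $X$ be dyadic, $f=\chi_Xf$ and $\tau_0=(2X)^l$. If $h$ vanishes on $[-\tau_0,\tau_0]$, then
\[
\|W_hf\|_p\lesi X^{-\eta/2}\|\jp t^{(\N-1)\theta}h\|_{L^p}\|f\|_p .
\]
\end{prop}

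\begin{proof}
Assume $\|f\|_p=1$ and put $g=\F f$. Then $\|f\|_1\lesi X^\N$, and $|\partial^\beta g|\lesi X^{\N+|\beta|}$ by (F1). We give the unit sphere $\mathbb S$ the measure $w(\zeta)\,d\zeta$, and define
\[
H(s,\zeta)=\int e^{is\lambda}\Psi(\lambda)^2\lambda^{(\N-1)/2}g(\lambda\zeta)\,d\lambda,\qquad s\in\R,\ \zeta\in\mathbb S .
\]
Integration by parts gives $|H(s,\zeta)|\lesi X^\N\jp{s/X}^{-M}$. Hence
\begin{equation}\label{eq-Htail}
\int_{|s|\ge\tau/2}\sup_\zeta|H(s,\zeta)|\,ds\lesi\tau^{-1},\qquad\tau\ge\tau_0 .
\end{equation}
We write $h*H$ for ordinary convolution in $s$.

\textbf{Step 1: the far field.} Let $h$ be supported in $[\tau,2\tau]$, with $\tau\ge\tau_0$. Write $W_hf=S_fK_h$. Lemma \ref{lem-kernel}, \eqref{eq-Kh} and the inequality $d(x,y)\ge||x|-|y||$ give
\begin{equation}\label{eq-out}
|W_hf(x)|\lesi(\tau+|x|)^{-M}\|h\|_{L^p},\qquad|x|\notin[\tau/2,4\tau].
\end{equation}

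Expand $g(\lambda\zeta)=\sum_ng_n(\lambda,\zeta)$ in spherical harmonics for the Dunkl Laplacian. These have parity $(-1)^n$, and are eigenfunctions of the spherical part of $L$ with eigenvalues $n(n+\N-2)$. That operator maps $C^{j+2}(\mathbb S)$ boundedly to $C^j(\mathbb S)$. Applying it twice, we get
\[
\sum_n\jp n^6\|g_n(\lambda,\cdot)\|_{L^2(\mathbb S)}^2\lesi X^{2(\N+4)},\qquad1/4\le\lambda\le4 .
\]
With $\alpha=n+\N/2-1$, the Bochner--Hecke identity \cite{DX} reads
\[
r^{\f{\N-1}2}W_hf(r\zeta)=\sum_n\int\hat h(\lambda)\Psi(\lambda)^2\lambda^{\f{\N-1}2}g_n(\lambda,\zeta)\,i^n\sqrt{r\lambda}\,J_\alpha(r\lambda)\,d\lambda .
\]
There is a constant $c\ne0$, independent of $n$, such that
\[
i^n\sqrt z\,J_\alpha(z)=c\,e^{iz}+\bar c\,(-1)^ne^{-iz}+O(\jp n^3/z),\qquad z>0 .
\]
Indeed, for $z\ge2\jp\alpha^2$ this follows by integrating from infinity the equation $u''+u=(\alpha^2-\f14)z^{-2}u$ satisfied by $u=\sqrt zJ_\alpha$. For smaller $z$ it follows from $|J_\alpha|\le1$. Consequently
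\[
r^{\f{\N-1}2}W_hf(r\zeta)=c\,(h*H)(r,\zeta)+\bar c\,(h*H)(-r,-\zeta)+\mathcal E(r,\zeta).
\]
By orthogonality and the Hausdorff--Young inequality,
\[
\|\mathcal E(r,\cdot)\|_{L^2(\mathbb S)}\lesi r^{-1}X^{\N+4}\int_{1/4}^4|\hat h|\,d\lambda\lesi r^{-1}X^{\N+4}\|h\|_{L^p}.
\]
So the norm of $\mathcal E$ in $L^p([\tau/2,4\tau]\times\mathbb S)$ is $\lesi\tau^{-1/p'}X^{\N+4}\|h\|_{L^p}\le X^{-1}\|h\|_{L^p}$. By \eqref{eq-Htail}, the part of $h*H$ with $s\notin[\tau/2,4\tau]$ obeys the same bound. Together with \eqref{eq-out}, this gives
\begin{equation}\label{eq-far}
\tau^{-(\N-1)\theta}\|W_hf\|_p+X^{-1}\|h\|_{L^p}\simeq\|h*H\|_{L^p(\R\times\mathbb S)}+X^{-1}\|h\|_{L^p}.
\end{equation}
The estimates \eqref{eq-out} and \eqref{eq-far} also hold for $h$ supported in $[-2\tau,-\tau]$, with the two main terms exchanged.

\textbf{Step 2: changing the scale.} Apply \eqref{eq-far} with $\tau=\tau_0$, and Proposition \ref{prop-eps} with $\epsilon=\eta/(2l)$. We obtain
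\begin{equation}\label{eq-conv}
\|h*H\|_{L^p(\R\times\mathbb S)}\lesi X^{-\eta/2}\|h\|_{L^p}
\end{equation}
for $h$ supported in $[\tau_0,2\tau_0]$. By translation invariance, the same holds for any interval of length $\tau_0$. By \eqref{eq-Htail}, replacing $H$ by $H1_{\{|s|\le\tau_0\}}$ changes the operator norm by $O(X^{-1})$. After this replacement, the contributions of consecutive intervals of length $\tau_0$ have supports with bounded overlap. Hence \eqref{eq-conv} holds for every $h\in L^p(\R)$.

Now decompose the given $h$ into pieces $h_\tau$ supported in $\{\tau<|t|\le2\tau\}$, with $\tau\ge\tau_0$ dyadic. By \eqref{eq-far} and \eqref{eq-conv},
\[
\|W_{h_\tau}f\|_p\lesi X^{-\eta/2}\tau^{(\N-1)\theta}\|h_\tau\|_{L^p}.
\]
The annuli $\{\tau/2\le|x|\le4\tau\}$ have bounded overlap, so the restrictions of the $W_{h_\tau}f$ to them add in $\ell^p$. By \eqref{eq-out}, the remaining parts have total norm $\lesi\tau_0^{-1}\|h\|_{L^p}$. This proves the proposition.
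\end{proof}

\subsection{Proofs of Theorem \ref{thm-radial} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm-radial}]
(a) We verify the hypotheses of Proposition \ref{prop-sum} for radial $K$. Write $S_K=W_h$ as in \eqref{eq-hK}. Since $\Lambda\le2N$, we have $\theta>1/(2\N)$, that is, $(\N-1)\theta>1/p'$. So for small $\eta'>0$,
\[
\|\phi^2\F K\|_\infty\lesi\|h\|_{L^1}\lesi\|\jp t^{(\N-1)\theta-\eta'}h\|_{L^p}\lesi\|\jp\cdot^{-\eta'}K\|_p .
\]
This is \eqref{eq-B}.

Next, let $h_\tau$ be the restriction of $h$ to $\{\tau/2<|t|\le\tau\}$, or to $[-1,1]$ if $\tau=1$. Write $W_hf=\sum_{\tau,X}W_{h_\tau}(\chi_Xf)$. For the pairs with $X>\tau$, we sum first in $X$. By Proposition \ref{prop-eps} and \eqref{eq-hK}, they contribute at most a multiple of
\[
\sum_\tau\tau^{(\N-1)\theta+\epsilon-\eta}\|h_\tau\|_{L^p}\|f\|_p\lesi\|\jp\cdot^{-\eta/2}K\|_p\|f\|_p .
\]
For fixed $X$, we treat the terms with $X\le\tau\le(2X)^l$ by Proposition \ref{prop-eps} with $\epsilon=\eta/(2l)$, and those with $\tau>(2X)^l$ by Proposition \ref{prop-near}. Together they contribute at most a multiple of
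\[
\sum_XX^{-\eta/2}\|K\|_p\|\chi_Xf\|_p\lesi\|K\|_p\|\jp\cdot^{-\eta/4}f\|_p .
\]
Thus \eqref{eq-A} holds with exponent $\min(\eta',\eta/4)$, and Proposition \ref{prop-sum} applies.

(b) Here $(\N-1)\theta\le1/p'$. Let $h_n(t)=e^{it}(t\log t)^{-1}1_{[2,n]}(t)$. By \eqref{eq-Kh} and Young's inequality,
\[
\K_p(m_{h_n})\lesi\|K_{h_n}\|_p\lesi\|\jp t^{(\N-1)\theta}h_n\|_{L^p}\lesi1 .
\]
But the continuous functions $m_{h_n}$ tend to infinity on the unit sphere. So \eqref{eq-main} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The operator $T_m$ commutes with each $\psi(2^{-j}\sqrt L)$, so boundedness on $L^p(dw)$ implies boundedness on $\dot B^{s,L}_{p,q}(dw)$. For functions with Dunkl transform supported in $\{t/2\le|\xi|\le2t\}$, the Besov norm is comparable to $t^s$ times the $L^p(dw)$ norm. Hence boundedness on the Besov space implies $\K_p(m)<\infty$, as in \eqref{eq-nec}. The remaining implication is \eqref{eq-main}.

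The divided differences $a\mapsto(a-a\circ\sigma_\nu)/\nu$ map $W^2_{n+1}(\RN)$ to $W^2_n(\RN)$ (see \cite{CLWW}), and they preserve support in $B(0,4)$. Since $w$ is bounded on this ball, Plancherel's theorem gives
\[
\|\jp\cdot^n\F^{-1}(\Psi a)\|_2\lesi\|a\|_{W^2_n(\RN)},\qquad n=0,1,2,\dots.
\]
By H\"older's inequality and real interpolation,
\[
\|\F^{-1}(\Psi a)\|_p\lesi\Big(\sum_X\big(X^{\N\theta}\|\chi_X\F^{-1}(\Psi a)\|_2\big)^p\Big)^{1/p}\lesi\|a\|_{B^{\N\theta}_{2,p}(\RN)} .
\]
Taking $a=\psi\,m(t\cdot)$ proves the last assertion.
\end{proof}

\end{document}
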